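\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{mythm}{Theorem}
\newtheorem{mylem}[mythm]{Lemma}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fbs}{\mathit{fbs}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Block Sensitivity of Transitively Invariant Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How small can the block sensitivity of a nonconstant Boolean function on $N$ bits be, if the function is invariant under a transitive permutation group?

Sun proved a lower bound of $\Omega(N^{1/3})$. For the subclass of \emph{minterm-transitive} functions, work of Sun, Drucker and Amano shows that the answer is $\Theta(N^{3/7})$, and no transitively invariant function was known to do better.

We improve both exponents. First, every nonconstant transitively invariant function satisfies $bs(f) \geq \frac12 N^{3/8}$. The same argument shows that the fractional block sensitivity of an arbitrary Boolean function is $O(bs(f)^{5/3})$, where the previous bound was quadratic. Second, for infinitely many $N$ we construct an explicit nonconstant transitively invariant function with $bs(f) = O(N^{8/19})$. Since $8/19 < 3/7$, Drucker's lower bound for minterm-transitive functions does not extend to all transitively invariant functions.
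\end{abstract}

\section{Introduction}

A Boolean function $f: \{0,1\}^N \rightarrow \{0,1\}$ is \emph{transitively invariant}, or `weakly symmetric', if any variable can be carried to any other by a permutation of the variables that preserves $f$. Symmetric functions and graph properties are the familiar examples. Such a function cannot concentrate its dependence on a few special variables, so unless it is constant one expects its complexity to be polynomially large in $N$. The problem is to find the exponent. For certificate complexity it is $1/2$, and Kulkarni and Tal~\cite{KT} showed that it is also $1/2$ for fractional block sensitivity. For sensitivity, where the question goes back to Tur\'an~\cite{Tur}, and for block sensitivity, the exponent is unknown.

Sun~\cite{Sun} proved that nonconstant transitively invariant functions satisfy $bs(f) = \Omega(N^{1/3})$, and gave an example with $bs(f) = O(N^{3/7}\ln N)$. The example is \emph{minterm-transitive}, in the sense of Chakraborty~\cite{Cha}: it tests whether the input contains a shifted copy of one fixed pattern. Drucker~\cite{Dru} proved that every nonconstant function of this form has $bs(f) = \Omega(N^{3/7})$, and improved the example to $O(N^{3/7}\ln^{1/7}N)$. Amano~\cite{Ama} then removed the logarithm, which settled the minterm-transitive case. Other subclasses were studied by Chaubal and G\'al~\cite{CG}. For general transitively invariant functions, the best bounds we are aware of have remained Sun's $\Omega(N^{1/3})$ and Amano's $O(N^{3/7})$.

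We narrow this gap from both sides, replacing the range $[1/3,\, 3/7]$ for the exponent by $[3/8,\, 8/19]$. First, we show (in Section~\ref{lboundsec}) that every nonconstant transitively invariant function has $bs(f) = \Omega(N^{3/8})$. Like the earlier proofs \cite{Sun, Dru}, ours begins with random shifts of a sensitive block. Following Drucker, we move to a new input by changing coordinates on which the shifts overlap, and we delete the few shifts that still cause trouble. The difficulty is that for a general function, changing these coordinates may destroy the sensitivity of the blocks. The new step is to flip only those overlaps which do not also occur in a number of independent `decoy' runs of the same experiment. The flipped set is then one of many disjoint, identically distributed sets, so block sensitivity itself guarantees that it is unlikely to do harm.

This step makes no use of symmetry, and it also gives $\fbs(f) = O(bs(f)^{5/3})$ for every Boolean function $f$. Here $\fbs$ is fractional block sensitivity, which agrees up to constant factors with Aaronson's randomized certificate complexity \cite{Aar, Tal, GSS}. The best upper bound we know of in earlier work is $\fbs(f) \leq bs(f)^2$, while Gilmer, Saks and Srinivasan~\cite{GSS} gave functions with $\fbs(f) = \Omega(bs(f)^{3/2})$; see also~\cite{APV}.

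Second, we construct (in Section~\ref{uboundsec}) transitively invariant functions with $bs(f) = O(N^{8/19})$. By Drucker's theorem we have to leave the minterm-transitive class. Our function asks that a pattern appear \emph{exactly} in certain parts of the input, and that no pattern appear even \emph{approximately} in certain other parts. Several ingredients come from earlier work. Conflicts among four patterns, two demanding a $0$ and two a $1$, are the basis of the examples in \cite{Sun, Dru}. Stars in a complete graph, combined with an OR of copies, are used in \cite{GSS, APV}. The idea of pairing a strong predicate that must hold with a weaker one that must fail, starting from Hamming balls of different radii, appears in the recent superquadratic separation of block sensitivity from sensitivity~\cite{OAI}, which credits its underlying clause structure to Meiburg. That construction makes sensitivity small and block sensitivity large. Here we need to control blocks of every size, while keeping all the variables equivalent.

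\section{Preliminaries\label{prelim}}

We write $[n] = \{1, \ldots, n\}$. The coordinates of a string may be indexed by any finite set, and all functions are total.

\subsection{Sensitivity and block sensitivity}

For a string $x$ and a set $B$ of coordinates (a `block'), $x^B$ is the result of flipping the bits of $x$ in $B$. The block is \emph{sensitive for $x$} if $f(x^B) \neq f(x)$. The largest number of pairwise disjoint sensitive blocks for $x$ is denoted $bs(f;x)$. Its maxima over $f^{-1}(0)$, over $f^{-1}(1)$, and over all inputs are $bs_0(f)$, $bs_1(f)$, and the \emph{block sensitivity} $bs(f)$ of Nisan~\cite{Nis}. Allowing only blocks of size $1$ gives the \emph{sensitivity} $s(f) \leq bs(f)$.

A sensitive block is \emph{minimal} if none of its proper subsets is sensitive. If $B$ is a minimal sensitive block for $x$, then flipping any one coordinate of $B$ in the input $x^B$ changes the value of $f$. Hence, as observed in~\cite{Nis},
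\begin{equation}\label{minimal}
|B| \leq s(f) \quad \text{for every minimal sensitive block } B.
\end{equation}

A \emph{fractional packing} at $x$ assigns nonnegative weights to the sensitive blocks for $x$, so that the blocks containing any one coordinate have total weight at most $1$. The \emph{fractional block sensitivity} $\fbs(f)$ is the largest total weight of a fractional packing at any input \cite{Tal, GSS}.

\subsection{Patterns, permutations, and invariance}

We use the terminology of~\cite{Dru}. A \emph{pattern} on an index set $X$ is an element $p \in \{0,1,*\}^X$, and $\dom(p)$ is the set of coordinates where $p$ is not $*$. For $z \in \{0,1\}^X$ put
\[
\dist(z,p) = |\{i \in \dom(p): z_i \neq p_i\}|.
\]
We say that $z$ \emph{agrees with} $p$ if $\dist(z,p) = 0$.

A permutation $\sigma$ of $X$ acts on strings and patterns by $\sigma(p)_{\sigma(i)} = p_i$, and on blocks elementwise. A group $\Gamma$ of permutations is \emph{transitive} if it has a single orbit on $X$. A function $f$ is \emph{transitively invariant} if there is a transitive $\Gamma$ with $f(\sigma(x)) = f(x)$ for all $x$ and all $\sigma \in \Gamma$. It is \emph{minterm-transitive} if, for some transitive $\Gamma$ and some pattern $p$, it accepts exactly the strings that agree with $\sigma(p)$ for some $\sigma \in \Gamma$.

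If $\sigma$ is uniform in a transitive group on $N$ points, then $\sigma^{-1}(i)$ is uniform for each $i$, by the orbit-stabilizer theorem. So for any block $B$ and any coordinate $i$,
\begin{equation}\label{uniform}
\Pr[i \in \sigma(B)] = |B|/N.
\end{equation}
This standard fact underlies the arguments of \cite{RV, Sun, Dru}.

\subsection{An inequality for random blocks}

The following simple inequality is needed only in Section~\ref{lboundsec}. It says that the part of a random set which is missed by many independent copies of that set is rarely sensitive. Nothing is assumed about the distribution of the set.

\begin{mylem}\label{decoy}
Let $f$ be a Boolean function, $y$ an input, and $E$ a fixed set of coordinates. Let $V_0, V_1, \ldots, V_K$ be independent, identically distributed random sets of coordinates, and put $R = V_0 \setminus (E \cup V_1 \cup \cdots \cup V_K)$. Then
\[
\Pr[f(y^R) \neq f(y)] \leq \frac{bs(f)}{K+1}.
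\]
\end{mylem}

\begin{proof}
For $0 \leq k \leq K$ let $R_k = V_k \setminus (E \cup \bigcup_{l \neq k} V_l)$. These $K+1$ sets are always pairwise disjoint, so at most $bs(f)$ of them are sensitive for $y$. Each has the same distribution as $R = R_0$. Now take expectations.
\end{proof}

\section{Lower Bounds on $bs(f)$ for Transitively Invariant Functions\label{lboundsec}}

This section proves two theorems.

\begin{mythm}\label{lbound}
If $f: \{0,1\}^N \rightarrow \{0,1\}$ is nonconstant and transitively invariant, then $s(f) \cdot bs(f) \geq \frac14 N^{3/4}$. In particular, $bs(f) \geq \frac12 N^{3/8}$.
\end{mythm}

\begin{mythm}\label{fbsbound}
Every Boolean function satisfies $\fbs(f) \leq 7\, s(f)^{1/3}\, bs(f)^{4/3} \leq 7\, bs(f)^{5/3}$.
\end{mythm}

Both follow from the next lemma, which limits how thinly a distribution of small sensitive blocks can be spread.

\begin{mylem}\label{spread}
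Let $f$ be a Boolean function, $x$ an input, and $B$ a random sensitive block for $x$. Suppose that $|B| \leq w$ always, and that $\Pr[i \in B] \leq \rho$ for every coordinate $i$. Then
\[
w \, \rho^3 \, bs(f)^4 \geq \frac{1}{256}.
\]
\end{mylem}

\begin{proof}[Proof of Lemma~\ref{spread}]
Put $b = bs(f)$; since a sensitive block exists, $b \geq 1$. Let $T = 2b$ and $K = 8b$. We will sample $T$ blocks and flip most of their overlaps. If $w\rho^3b^4$ were small, more than half of the blocks would leave behind disjoint sensitive blocks for the new input, which is impossible.

The \emph{overlap set} of a sequence of blocks consists of the coordinates that lie in at least two terms of the sequence. Let $\cU_n$ be the distribution of the overlap set of $n$ independent copies of $B$. A set drawn from $\cU_n$ contains any given coordinate with probability at most $\binom{n}{2}\rho^2$.

Make the following choices, all independently:
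\begin{itemize}
\item copies $B_1, \ldots, B_T$ of $B$, whose overlap set we call $U$;
\item sets $V_1, \ldots, V_K$ drawn from $\cU_T$, whose union we call $V$;
\item sets $V'_1, \ldots, V'_K$ drawn from $\cU_{T-1}$, whose union we call $V'$.
\end{itemize}
Define
\[
F = V \cup V', \qquad W = U \setminus F, \qquad y = x^W, \qquad D_j = B_j \setminus W \quad (j \in [T]).
\]
Call $j \in [T]$ `good' if the following three conditions hold:
\[
\text{(1) } f(y) = f(x); \qquad \text{(2) } f(y^{D_j}) = f(x^{B_j}); \qquad \text{(3) } B_j \cap U \cap F = \emptyset.
\]
If $j$ is good, then $D_j$ is sensitive for $y$, by (1), (2), and the sensitivity of $B_j$ for $x$. If $j \neq k$ are both good, then $D_j \cap D_k = \emptyset$. Indeed, a common element would lie in $B_j \cap B_k \subseteq U$ but not in $W$, so it would lie in $F$, contrary to (3). Thus there are never more than $b = T/2$ good indices. It follows that some fixed $j$ is good with probability at most $1/2$. For this $j$ we bound the probability that each condition fails.

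For (1), condition on $V'$. The sets $U, V_1, \ldots, V_K$ are independent with distribution $\cU_T$. Lemma~\ref{decoy}, applied at the input $x$ with $E = V'$, shows that (1) fails with probability at most $b/(K+1) < 1/8$.

For (2), let $U_j$ be the overlap set of the $T-1$ blocks other than $B_j$. Outside $B_j$, the sets $U$ and $U_j$ coincide. Therefore
\[
y^{D_j} = x^{W \cup B_j} = (x^{B_j})^{R}, \qquad \text{where } R = W \setminus B_j = U_j \setminus (B_j \cup V \cup V').
\]
Condition on $B_j$ and $V$. The sets $U_j, V'_1, \ldots, V'_K$ remain independent with distribution $\cU_{T-1}$. Lemma~\ref{decoy}, applied at the input $x^{B_j}$ with $E = B_j \cup V$, shows that (2) also fails with probability less than $1/8$.

For (3), a coordinate $i$ lies in $B_j \cap U \cap F$ exactly when it lies in $B_j$, in $\bigcup_{k \neq j} B_k$, and in $F$. These three events are independent. The second has probability at most $T\rho$, and the third has probability at most $2K\binom{T}{2}\rho^2 \leq KT^2\rho^2$. So (3) fails with probability at most
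\[
\sum_i \Pr[i \in B_j] \cdot KT^3\rho^3 \leq w K T^3 \rho^3 = 64\, w\rho^3 b^4.
\]
Altogether $\frac12 \leq \frac18 + \frac18 + 64\, w\rho^3b^4$, which is the claimed inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lbound}]
Let $f$ be invariant under the transitive group $\Gamma$. As $f$ is nonconstant, the input $x = 0^N$ has a minimal sensitive block $B_0$, and $w := |B_0| \leq s(f)$ by~\eqref{minimal}. Every $\sigma \in \Gamma$ fixes $x$, so $\sigma(B_0)$ is sensitive for $x$ as well. Take $B = \sigma(B_0)$ with $\sigma$ uniform in $\Gamma$. By~\eqref{uniform}, Lemma~\ref{spread} applies with $\rho = w/N$, and gives $w^4\, bs(f)^4 \geq N^3/256$. Hence $s(f)\cdot bs(f) \geq N^{3/4}/4$. The last assertion follows from $s(f) \leq bs(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fbsbound}]
We may assume that $f$ is nonconstant. Take a fractional packing of total weight $\fbs(f)$. Moving the weight of each block to a minimal sensitive block inside it preserves the packing constraints, so by~\eqref{minimal} we may assume that all blocks of positive weight have size at most $s(f)$. Choose $B$ with probability proportional to its weight. Lemma~\ref{spread} applies with $w = s(f)$ and $\rho = 1/\fbs(f)$, so $\fbs(f)^3 \leq 256\, s(f)\, bs(f)^4$. Finally, $256 < 7^3$.
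\end{proof}

Lemma~\ref{spread} can be tight up to its constant. The function of~\cite{APV} is an OR of $\Theta(n^2)$ copies of a function of $n$-vertex graphs, and has block sensitivity $\Theta(n^2)$. A random star in a random copy is a sensitive block for the all-zero input, with $w = n-1$ and $\rho = \Theta(n^{-3})$.

\section{An Upper-Bound Example Below $N^{3/7}$\label{uboundsec}}

The smallest block sensitivity previously achieved by nonconstant transitively invariant functions was Amano's $O(N^{3/7})$~\cite{Ama}. We prove:

\begin{mythm}\label{ubound}
For every integer $q \geq 10$ there is a nonconstant transitively invariant function $f_q$ on $N = (\frac12 + o(1))\,q^{19}$ variables with $bs(f_q) \leq 42\, q^8$. Thus $bs(f_q) = O(N^{8/19})$.
\end{mythm}

Throughout the section, $q \geq 10$ is fixed and $r := \lfloor q^2/8 \rfloor$. The construction rests on a small family of patterns which conflict with one another on many coordinates.

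\begin{mylem}\label{patterns}
There are a set $X$ of size $q^3(q^2-1)(q-1)(q-2)(q-3)$, a transitive permutation group $\Delta$ on $X$, and a $\Delta$-invariant family $\cP$ of $q^3$ patterns on $X$, partitioned into $q^2$ classes, such that:
\begin{itemize}
\item[(a)] every $p \in \cP$ has $|\dom(p)| \leq 5q^5$, and has more than $r$ entries equal to $1$;
\item[(b)] for any two distinct patterns in $\cP$, there are more than $4r$ coordinates on which one equals $1$ and the other equals $0$;
\item[(c)] for any four distinct patterns in one class, there are more than $4r$ coordinates on which two of them equal $1$ and the other two equal $0$.
\end{itemize}
\end{mylem}

We postpone the proof to the end of the section.

Call a string $z \in \{0,1\}^X$ \emph{quiet} if $\dist(z,p) > r$ for every $p \in \cP$. By (a), the all-zero string is quiet. Since $\Delta$ permutes $\cP$, it preserves quietness. The next lemma collects what we need to know about this notion. Part (ii) makes it cheap, in block sensitivity, to require that a string be quiet. Part (iii) says that once a pattern is exactly present, few disjoint blocks can erase it.

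\begin{mylem}\label{quiet}
Let $z \in \{0,1\}^X$, and let $B_1, \ldots, B_d$ be pairwise disjoint (possibly empty) subsets of $X$.
\begin{itemize}
\item[(i)] If two of the strings $z^{B_k}$ agree with the same $p \in \cP$, then $z$ agrees with $p$.
\item[(ii)] If $z$ is quiet and no $z^{B_k}$ is quiet, then $d \leq 4q^2$.
\item[(iii)] If $z$ agrees with some $p \in \cP$ and every $z^{B_k}$ is quiet, then $d \leq 40q^3$.
\item[(iv)] If $z$ is not quiet and every $z^{B_k}$ is quiet, then $d \leq 5q^5$.
\end{itemize}
\end{mylem}

\begin{proof}
A coordinate of $\dom(p)$ on which $z$ differs from $p$ is flipped by at most one of the blocks. So for $k \neq l$,
\begin{equation}\label{twoblocks}
\dist(z,p) \leq \dist(z^{B_k},p) + \dist(z^{B_l},p).
\end{equation}
This proves (i).

For (ii), choose $p_k \in \cP$ with $\dist(z^{B_k}, p_k) \leq r$ for each $k$. We first claim that the list $p_1, \ldots, p_d$ contains at most three distinct patterns from each class. Otherwise, after renumbering, $p_1, \ldots, p_4$ are distinct and lie in one class. On each coordinate supplied by Lemma~\ref{patterns}(c), two of these four patterns differ from $z$, and at least one of the two corresponding blocks leaves the coordinate unflipped. Hence $\sum_{k=1}^4 \dist(z^{B_k},p_k) > 4r$, a contradiction. So the list has at most $3q^2$ distinct members.

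If a pattern $p$ occurs more than once in the list, then $\dist(z,p) \leq 2r$ by~\eqref{twoblocks}. By Lemma~\ref{patterns}(b), any two distinct patterns $p, p' \in \cP$ satisfy $\dist(z,p) + \dist(z,p') > 4r$, so at most one pattern is repeated. Since $z$ is quiet, every block assigned to that pattern contains one of the at most $2r$ coordinates where $z$ differs from it. Thus $d \leq 3q^2 + 2r \leq 4q^2$.

In (iii), each block contains at least $r+1 > q^2/8$ elements of $\dom(p)$, so $d \leq 5q^5/(q^2/8) = 40q^3$. In (iv), fix $p \in \cP$ with $\dist(z,p) \leq r$. Each block must meet $\dom(p)$, so $d \leq 5q^5$.
\end{proof}

We now define a function $g$; the function $f_q$ will be an OR of copies of it. Let $m = q^3$. A \emph{cell} is a pair $(j,e)$, where $j \in [m]$ is its \emph{row} and $e$ is an edge of the complete graph on $[m]$. An input $x$ to $g$ consists of a string $x_c \in \{0,1\}^X$ for each cell $c$. There is one \emph{clause} $(j,v,p)$ for each row $j \in [m]$, vertex $v \in [m]$, and pattern $p \in \cP$. It involves two disjoint sets of cells:
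\begin{itemize}
\item its \emph{targets}, the cells $(j,e)$ with $v \in e$;
\item its \emph{guards}, the cells $(j,e)$ with $v \notin e$, together with the cells $(j',e)$ with $j' \neq j$ and $v \in e$.
\end{itemize}
The input $x$ \emph{satisfies} the clause if $x_c$ agrees with $p$ for every target $c$, and $x_c$ is quiet for every guard $c$. We set $g(x) = 1$ exactly when $x$ satisfies some clause.

The next two lemmas bound $bs_1(g)$ and $bs_0(g)$. In both, we apply Lemma~\ref{quiet} to a string $x_c$ and to the restrictions of some disjoint blocks to the cell $c$.

\begin{mylem}\label{1bound}
$bs_1(g) \leq 11q^8$.
\end{mylem}

\begin{proof}
Suppose that $x$ satisfies the clause $(j,v,p)$, and take disjoint sensitive blocks for $x$. Each block falsifies this clause, so it either flips a coordinate of $\dom(p)$ in a target, or makes a guard non-quiet. There are $m-1$ targets, and hence at most $5mq^5 = 5q^8$ blocks of the first kind. There are $\binom{m-1}{2} + (m-1)^2 \leq \frac32 m^2$ guards, so by Lemma~\ref{quiet}(ii) there are at most $\frac32 m^2 \cdot 4q^2 = 6q^8$ blocks of the second kind.
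\end{proof}

\begin{mylem}\label{0bound}
$bs_0(g) \leq 42q^6$.
\end{mylem}

\begin{proof}
Let $g(x) = 0$, and let $B_1, \ldots, B_d$ be disjoint sensitive blocks for $x$. Assign to each $B_k$ a clause satisfied by $x^{B_k}$. By the row, vertex and pattern of a block we mean those of its clause.

First suppose that the $d$ clauses are distinct. We show that each row $j$ has at most $42q^3$ blocks, which gives $d \leq 42mq^3 = 42q^6$. We may assume that row $j$ has more than $|\cP| = q^3$ blocks. Then two of them have clauses $(j,v,p)$ and $(j,v',p)$ with the same pattern, and $v \neq v'$. The cell $c = (j,\{v,v'\})$ is a target of both clauses, so $x_c$ agrees with $p$ by Lemma~\ref{quiet}(i). This cell is a guard of every clause in row $j$ whose vertex is neither $v$ nor $v'$. By Lemma~\ref{quiet}(iii), at most $40q^3$ blocks have such clauses. Only $2q^3$ clauses in row $j$ have vertex $v$ or $v'$, and each is assigned to at most one block. This proves the bound for row $j$.

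Now suppose that some clause $(j,v,p)$ is assigned to two or more blocks. By Lemma~\ref{quiet}(i), $x_c$ agrees with $p$ for every target $c$ of this clause. We divide the blocks into three groups according to their clauses $(j',v',p')$.
\begin{itemize}
\item \emph{Blocks with $(j',v') \neq (j,v)$.} Here some target of $(j,v,p)$ is a guard of $(j',v',p')$. If $j' \neq j$, take $(j,e)$ for an edge $e$ containing both $v$ and $v'$ (any edge at $v$ will do when $v' = v$). If $j' = j$, then $v' \neq v$, and we take $(j,e)$ for an edge $e$ containing $v$ but not $v'$. So each of these blocks makes one of the $m-1$ targets of $(j,v,p)$ quiet. By Lemma~\ref{quiet}(iii), there are at most $40mq^3 = 40q^6$ such blocks.

\item \emph{Blocks with $(j',v') = (j,v)$ and $p' \neq p$.} If such a clause were assigned twice, then by Lemma~\ref{quiet}(i) the string in each target would agree with $p'$ as well as $p$. This contradicts Lemma~\ref{patterns}(b). So there are at most $q^3$ such blocks.

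\item \emph{Blocks with $(j',v',p') = (j,v,p)$.} The input $x$ meets all the target conditions of this clause, but $g(x) = 0$. So $x_c$ is not quiet for some guard $c$. Every block in this group makes that cell quiet, and Lemma~\ref{quiet}(iv) allows at most $5q^5$ of them.
\end{itemize}
In total, $d \leq 40q^6 + q^3 + 5q^5 \leq 42q^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ubound}]
Let $f_q$ be the OR of $q^2$ copies of $g$ on disjoint sets of variables. Its variables are indexed by $[q^2] \times [m] \times \binom{[m]}{2} \times X$, so their number is
\[
N = q^2 \cdot m \cdot \binom{m}{2} \cdot |X| = \left(\tfrac12 + o(1)\right) q^{2+3+6+8} = \left(\tfrac12 + o(1)\right) q^{19}.
\]

The all-zero input satisfies no clause, because every pattern in $\cP$ contains a $1$. On the other hand, any given clause $(j,v,p)$ is satisfied by placing a string that agrees with $p$ in each of its targets, and the all-zero string in every other cell. Thus $g$ and $f_q$ are nonconstant.

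Let $S_{q^2} \times S_m \times S_m \times \Delta$ act on the index set factor by factor, the second $S_m$ acting on edges through their endpoints. Each factor acts transitively, so the whole action is transitive. The first factor permutes the copies of $g$. An element $(\pi,\tau,\delta)$ of the remaining factors carries an input satisfying the clause $(j,v,p)$ to one satisfying $(\pi(j),\tau(v),\delta(p))$. Hence $f_q$ is transitively invariant.

If $f_q(x) = 1$, fix a copy of $g$ that accepts. Every sensitive block must change the value of that copy, so $bs_1(f_q) \leq bs_1(g) \leq 11q^8$ by Lemma~\ref{1bound}. If $f_q(x) = 0$, every sensitive block changes the value of some copy from $0$ to $1$, so $bs_0(f_q) \leq q^2\, bs_0(g) \leq 42q^8$ by Lemma~\ref{0bound}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{patterns}]
Let $X$ be the set of tuples $(i,i';a_1,a_2,a_3,a_4)$, where $i,i'$ are distinct elements of $[q^2]$ and $a_1, \ldots, a_4$ are distinct elements of $[q]$. This set has the stated size. The group $\Delta = S_{q^2} \times S_q$ acts transitively on it, with the first factor acting on $i,i'$ and the second on $a_1, \ldots, a_4$.

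For $k \in [q^2]$ and $a \in [q]$, define the pattern $p^{k,a}$ by giving it the following value at $(i,i';a_1,a_2,a_3,a_4)$:
\[
\begin{cases}
1 & \text{if } k = i \text{ and } a \in \{a_1,a_2\},\\
0 & \text{if } k = i \text{ and } a \in \{a_3,a_4\},\\
0 & \text{if } k = i' \text{ and } a = a_1,\\
* & \text{otherwise.}
\end{cases}
\]
The cases are mutually exclusive. Let $\cP$ consist of these patterns, the $k$th class being $\{p^{k,a}: a \in [q]\}$. An element $(\pi,\tau) \in \Delta$ sends $p^{k,a}$ to $p^{\pi(k),\tau(a)}$, so $\cP$ is $\Delta$-invariant. Note that $q \geq 10$ implies
\begin{equation}\label{radius}
4r \leq q^2/2 < (q-2)(q-3) < q^2-1.
\end{equation}

Put $L = (q^2-1)(q-1)(q-2)(q-3)$. Each pattern has exactly $2L$ ones and $3L$ zeros, and $r < L \leq q^5$. This gives (a).

For (b), take $(k,a) \neq (k',a')$. The table lists coordinates on which $p^{k,a}$ equals $1$ and $p^{k',a'}$ equals $0$. A dot stands for an entry that is chosen freely, subject to the distinctness conditions.
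\[
\begin{array}{l|l|l}
\text{case} & \text{coordinates} & \text{number} \\ \hline
k \neq k',\ a \neq a' & (k,k';\,a',a,\cdot,\cdot) & (q-2)(q-3) \\
k \neq k',\ a = a' & (k,k';\,a,\cdot,\cdot,\cdot) & (q-1)(q-2)(q-3) \\
k = k',\ a \neq a' & (k,\cdot\,;\,a,\cdot,a',\cdot) & (q^2-1)(q-2)(q-3)
\end{array}
\]
By~\eqref{radius}, each count exceeds $4r$. In particular the $q^3$ patterns are distinct.

For (c), take $p^{k,a_1}, \ldots, p^{k,a_4}$ with $a_1, \ldots, a_4$ distinct. On each of the $q^2-1 > 4r$ coordinates $(k,i';a_1,a_2,a_3,a_4)$ with $i' \neq k$, the first two patterns equal $1$ and the last two equal $0$. This establishes the Lemma, and with it Theorem~\ref{ubound}.
\end{proof}

\section{Open Problems}

Our bounds do not meet. The smallest exponent for the block sensitivity of transitively invariant functions lies between $3/8 = 0.375$ and $8/19 \approx 0.421$, and we do not know its value. Likewise, the largest exponent of $\fbs(f)$ in terms of $bs(f)$ lies between $3/2$ and $5/3$. The two questions are connected. The shifts of a minimal block show that $\fbs(f) \geq N/s(f)$ for nonconstant transitively invariant $f$, so a proof that $\fbs(f) = O(bs(f)^{3/2})$ would raise the lower bound of Theorem~\ref{lbound} to $\Omega(N^{2/5})$.

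The examples of Sun and Drucker are invariant under cyclic shifts. Ours use a product of symmetric groups, and exist only for special values of $N$, although the ratio of consecutive values tends to $1$. Can a nonconstant cyclically invariant function have block sensitivity $o(N^{3/7})$? The case of prime $N$, where every transitive group contains an $N$-cycle, seems a natural place to start.

\end{document}
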